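\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\Prob}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supe}{\operatorname{sup}^{*}}
\newcommand{\GX}{\bm{\Gamma}_{X}}
\newcommand{\GZ}{\bm{\Gamma}_{Z}}
\newcommand{\GXh}{\widehat{\bm{\Gamma}}_{X}}
\newcommand{\GZh}{\widehat{\bm{\Gamma}}_{Z}}
\newcommand{\Mb}{\overline{M}_{2}}

\title{High-dimensional latent Gaussian count time series:\\
A short proof of the concentration result for autocovariances}
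\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This work concerns count time series obtained by discretizing a latent Gaussian vector series. D\"uker, Lund and Pipiras bounded the estimation error of the latent autocovariances, in a sparse spectral norm, by the errors of the sample autocovariances and of the estimated marginal parameters. We give a short proof of their result, with a constant no larger than theirs. The link function and its inverse are linearized at zero correlation. The linear terms only rescale rows and columns, and the remainders have small row sums by the Cauchy--Schwarz inequality. The outcome is a deterministic inequality that holds for errors of any size in the sample autocovariances.
\end{abstract}

\section{Introduction}

\textit{The model:} Let $Z_t=(Z_{1,t},\dots,Z_{d,t})'$, $t\in\mathbb Z$, be a stationary Gaussian series whose components have mean zero and variance one. One observes the counts
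\begin{equation}\label{eq:model}
X_{i,t}=F_i^{-1}(\Phi(Z_{i,t})),\qquad i=1,\dots,d,\quad t=1,\dots,T.
\end{equation}
Here $\Phi$ is the standard normal distribution function, and $F_i^{-1}$ is the quantile function of a nondegenerate distribution on $\{0,1,2,\dots\}$ with unknown parameter $\theta_i\in\mathbb R^{K_i}$. The autocovariances of the two series are related entrywise by a link function, $\Gamma_X=\ell(\Gamma_Z)$, which depends on the $\theta_i$. The latent autocovariances are estimated by $\widehat\ell^{-1}(\widehat\Gamma_X)$. The problem is to bound the error of this estimator in a matrix norm without losing a factor that grows with the size of the matrix.

\textit{Literature review:} The univariate model was developed by \citet{jia}. \citet{dlp}, abbreviated DLP below, solved the stated problem in their Proposition 3.1 and applied the result to sparse latent vector autoregressions. \citet{kim} rely on it for latent dynamic factor models. The only proof we know is that of DLP. It runs through thirty lemmas in their Appendices A, C and D. (All numbering refers to the arXiv version.)

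Related bounds exist for known links. For the sine transform of Kendall's tau, \citet{wz} obtained a linear plus quadratic bound in the spectral norm; see also \citet{hl} and, for one-bit data, \citet{dmr}. Wegkamp and Zhao expand the derivative of the link in Hadamard powers of the correlation matrix and use the Schur product theorem. DLP adapt this method. \citet{mz} instead compare rank statistics with their expansions at zero correlation and bound the remainders in the Frobenius norm. More recently, \citet{cc} used row sums and Hadamard powers to control the effect of a plug-in threshold in one-bit Toeplitz covariance estimation.

\textit{Our contributions:} We prove Proposition 3.1 of DLP from three scalar lemmas and a row-sum bound. Two changes account for the shortening. First, we regard $\widehat\Gamma_X$ as a perturbation of $\widehat\ell(\Gamma_Z)$. Only one inverse link then occurs, and the two inverses and their derivatives never have to be compared. Second, we never bound the derivative of the inverse link as a Hadamard multiplier. After linearization at zero, each remainder is dominated entrywise by products of two matrices whose rows have controlled Euclidean length. Its spectral norm is then controlled by its row sums.

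The tools are classical. The row-sum bound and its use for entrywise products go back to \citet{schur}; see also Chapter 5 of \citet{hj}. Expanding at zero correlation is in the spirit of \citet{mz}. From DLP we keep the moment quantities, the way of bounding the bivariate normal density, the use of the product form of $\ell'(0)$, and the separate treatment of the diagonal. None of their lemmas is used.

\textit{Organization:} Section \ref{se:prelim} fixes the setting, Section \ref{se:main} states the results, and Section \ref{se:concl} concludes. Appendix \ref{ap:main} has the matrix argument and Appendix \ref{ap:lemmas} the scalar lemmas. Appendix \ref{ap:finite} checks that the constants are finite.

\textit{Notation:} We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_1$ and $\|\cdot\|_{\max}$ for the $\ell_1$ and maximum norms, and $\|v\|_0$ for the number of nonzero entries of $v$. The matrix $H^\circ$ is $H$ with its diagonal set to zero. The standard normal density is $\phi$, and $\phi_u(x,y)$ is the standard bivariate normal density with correlation $u$. A hat on a function of the marginal parameters means that it is evaluated at their estimates.

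\section{Preliminaries}\label{se:prelim}

This section introduces the link function, the estimator, the assumptions and the constants.

\subsection{Autocovariances and the link function}

Set $C_{i,n}=F_i(n)$ and $Q_{i,n}=\Phi^{-1}(C_{i,n})$. As in DLP, the $C_{i,n}$ are differentiable functions of the parameter. Summands involving an infinite threshold $Q_{i,n}$ are read as zero in \eqref{eq:link} and in Section \ref{se:moments}.

Let $\ell_{ij}(u)$ be the covariance of $F_i^{-1}(\Phi(Z))$ and $F_j^{-1}(\Phi(Z'))$ for a standard normal pair $(Z,Z')$ with correlation $u$. The identity $\partial_u\phi_u=\partial_x\partial_y\phi_u$ of \citet{plackett} gives $\partial_u\Prob[Z>x,Z'>y]=\phi_u(x,y)$. Since $X_{i,t}=\sum_{n\ge0}1\{Z_{i,t}>Q_{i,n}\}$, summing over thresholds yields, for marginals with finite variance,
\begin{equation}\label{eq:link}
\ell_{ij}(u)=\int_0^u\sum_{n,n'\ge0}\phi_t(Q_{i,n},Q_{j,n'})\,dt,\qquad -1\le u\le1.
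\end{equation}
This is the integrated form of a formula of \citet{jia}. Thus $\ell_{ij}=\ell_{ji}$ is continuous and strictly increasing, $\ell_{ij}(0)=0$, and $\ell_{ii}(1)$ is the variance $\sigma_i^2$ of $F_i$. Its inverse $g_{ij}$ is extended to $\mathbb R$ by the values $-1$ and $1$ to the left and right of the range of $\ell_{ij}$.

\subsection{The estimator and the norm}

With $\Gamma_Z(h)=\E[Z_{t+h}Z_t']$, let $\GZ=(\Gamma_Z(r-r'))_{r,r'=1,\dots,L}$. This is a $dL\times dL$ correlation matrix. Its analogue for the counts is $\GX=\ell(\GZ)$, where $\ell_{ij}$ acts on the $(i,j)$ entry of each block. Let $\GXh$ be the sample version of $\GX$. We use only that it is symmetric with a nonnegative diagonal. Given estimates $\widehat\theta_i$, the estimator is $\GZh=\widehat g(\GXh)$.

For a symmetric matrix $H$ and an integer $s\ge1$, put
\begin{equation}\label{eq:norm}
\|H\|_s=\sup\{|v'Hv|:\|v\|\le1,\ \|v\|_0\le2s\}=\max_{|J|\le2s}\|H_J\|,
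\end{equation}
where $H_J$ is the principal submatrix on the index set $J$. For $2s\ge dL$ this is the spectral norm. We abbreviate
\[
e_X=\|\GXh-\GX\|_s,\qquad e_\theta=\max_i\|\widehat\theta_i-\theta_i\|_{\max},\qquad \gamma=\|\GZ\|_s\ge1.
\]
Both $\theta_i$ and $\widehat\theta_i$ lie in a box of admissible values. The part of this box within $\|\cdot\|_{\max}$-distance $\varepsilon$ of $\theta_i$ is denoted by $\Theta_i(\varepsilon)$.

\subsection{Assumptions}

The assumptions are those of Proposition 3.1 in DLP. The last three are imposed for each $i$, with suprema and infima over an open neighborhood of $\theta_i$.

\begin{assumption}\label{as:1}
For some $c\in(0,1)$, all correlations between distinct variables $Z_{i,t}$ and $Z_{j,t'}$ are smaller than $c$ in absolute value.
\end{assumption}

\begin{assumption}\label{as:2}
For some $p>2$, $\sup\E[X_{i,t}^p]<\infty$.
\end{assumption}

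\begin{assumption}\label{as:3}
$\sup\sum_{n\ge0}(1-C_{i,n})^{-1/2}\|\nabla C_{i,n}\|_1<\infty$.
\end{assumption}

\begin{assumption}\label{as:4}
For some $n$, $\inf C_{i,n}>0$.
\end{assumption}

\subsection{Moments}\label{se:moments}

Let $\rho_t(x)=(2\pi)^{-1/2}e^{-x^2/(2t)}$, and define
\[
m_i^{(k)}(t)=\sum_{n\ge0}\rho_t(Q_{i,n})|Q_{i,n}|^k,\qquad
\mu_i^{(k)}(t)=\sum_{n\ge0}\rho_t(Q_{i,n})|Q_{i,n}|^k\|\nabla Q_{i,n}\|_1 .
\]
Both increase with $t$. By H\"older's inequality, their maxima over a range of $k$ are attained at an end of the range. Fix $\varepsilon>0$, and let $\supe$ denote the supremum over all $i$ and all parameter values in $\Theta_i(\varepsilon)$. The constants of DLP are, for $0\le r<1$,
\begin{gather*}
\Delta=\supe\sum_{n\ge0}n\|\nabla C_{i,n}\|_1,\qquad
M=\supe\max_{k\le3}m_i^{(k)}(1+c),\qquad
\mu=\supe\max_{k\le3}\mu_i^{(k)}(1+c),\\
M_1(r)=\supe\frac1{m_i^{(0)}(1-r)^2},\qquad
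M_2(r)=\supe\max_{k\le2}\frac{m_i^{(k)}(1/(1-r))^2}{m_i^{(0)}(1-r)^4}.
\end{gather*}
We also use
\[
\Mb(r)=\supe\max_{k\le2}\frac{m_i^{(k)}(1+r)^2}{m_i^{(0)}(1-r)^4},
\]
and the smallest $V\ge0$ such that $|\sigma_i^2(\vartheta)-\sigma_i^2(\theta_i)|\le V\|\vartheta-\theta_i\|_{\max}$ for all $i$ and $\vartheta\in\Theta_i(\varepsilon)$. The functions $M_1,\Mb,M_2$ increase with $r$. Since $1-r\le1+r\le1/(1-r)$,
\begin{equation}\label{eq:order}
M_1(r)\le\Mb(r)\le M_2(r).
\end{equation}
A bound is regarded as void if a quantity entering it is infinite. By Lemma \ref{le:finite}, $V$ is finite whenever $\Delta$ and $\mu$ are, so our bounds are never void when that of DLP is not.

\section{Concentration inequalities for the latent autocovariances}\label{se:main}

The first proposition is the main result of DLP. They state it up to an absolute factor on the right-hand side, which can be taken to be one.

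\begin{proposition}\label{pr:main}
Suppose that Assumptions \ref{as:1}--\ref{as:4} hold. Then, for any $\delta,\widetilde\delta,\varepsilon,\widetilde\varepsilon>0$,
\begin{equation}\label{eq:main}
\begin{aligned}
\Prob\big[\|\GZh-\GZ\|_s>Q\delta\big]
&\le\Prob[e_X>\delta\wedge\widetilde\delta]+\Prob[e_X^2>\delta]\\
&\quad+\Prob[e_\theta>\delta\wedge\varepsilon\wedge\widetilde\varepsilon]+\Prob[e_\theta^2>\delta],
\end{aligned}
\end{equation}
where $Q$ is the function of $\Delta,M,\mu,M_1,M_2$ and $\gamma$ given by DLP and reproduced in Section \ref{se:constants}. The inequality remains true with $\widetilde\delta=\widetilde\varepsilon=\infty$ and with $Q$ replaced by the smaller constant $Q_0$ in \eqref{eq:Q0}.
\end{proposition}

It follows from a deterministic bound. Set $b=(1+c)/2$ and
\begin{equation}\label{eq:const}
A=\frac{7\Mb(c)\sqrt\gamma}{(1-c^2)^{3/2}},\qquad
B=\frac{4M_1(b)\Mb(b)}{1-b^2},\qquad
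S_0=\frac{16M\mu\gamma}{(1-c^2)^{7/2}},\qquad
D_0=2M_1(\tfrac12)^{1/2}.
\end{equation}

\begin{proposition}\label{pr:det}
Suppose that Assumptions \ref{as:1}--\ref{as:4} hold and that $e_\theta\le\varepsilon$. Then, with $z=e_X+S_0e_\theta$,
\begin{equation}\label{eq:det}
\|\GZh-\GZ\|_s\le Az+Bz^2+D_0(e_X+Ve_\theta).
\end{equation}
\end{proposition}

The constant that results for Proposition \ref{pr:main} is
\begin{equation}\label{eq:Q0}
Q_0=A(1+S_0)+B(1+S_0)^2+D_0(1+V).
\end{equation}
There is no smallness condition on $e_X$ in \eqref{eq:det}. For a known link, one has $e_\theta=0$, and the coefficient of $e_X$ grows like $\sqrt\gamma$, compared with $\gamma$ in Lemma A.2 of DLP.

\begin{example}\label{ex:bern}
For Bernoulli marginals with success probabilities $\theta_i$, the only finite threshold is $Q_{i,0}=\Phi^{-1}(1-\theta_i)$. Here $\Delta=0$, and $V\le1$ because $\sigma_i^2=\theta_i(1-\theta_i)$. If all $\Theta_i(\varepsilon)$ lie in $[\eta,1-\eta]$ with $\eta>0$, then $Q_0$ is bounded in terms of $\eta$, $c$ and $\gamma$ alone.
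\end{example}

\section{Conclusions}\label{se:concl}

The concentration result of DLP reduces to two entrywise expansions at zero correlation and a one-sided bound at correlation one. The Gaussian model enters the matrix argument only through these scalar estimates and the fact that $\GZ$ is a correlation matrix. The proof therefore applies to other links that satisfy the same estimates. We have not revisited the application to vector autoregressions in Section 4 of DLP, which requires separate bounds on $e_X$ and $e_\theta$.

\appendix

\section{Proofs of the main results}\label{ap:main}

We outline the argument, specify the constant $Q$, and then prove the two propositions.

\subsection{Roadmap}

Put $m_i=m_i^{(0)}(1)$, so that $\ell_{ij}'(0)=m_im_j$. For $|u|\le c$ and any real $f$, Lemmas \ref{le:link} and \ref{le:inv} give
\begin{align*}
\widehat\ell_{ij}(u)-\ell_{ij}(u)&=(\widehat m_i\widehat m_j-m_im_j)u+O(e_\theta u^2),\\
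\widehat g_{ij}(\widehat\ell_{ij}(u)+f)-u&=f/(\widehat m_i\widehat m_j)+O(|uf|+f^2).
\end{align*}
When these are applied entrywise, the leading terms are products with diagonal matrices. The remainders are of second order in the pair $(u,f)$, so their row sums are bounded by Cauchy--Schwarz. Lemma \ref{le:diag} covers the diagonal, where $u=1$.

\subsection{Explicit constants}\label{se:constants}

The constant in Section A.2 of DLP is
\begin{equation}\label{eq:Q}
Q=4\max\{\mathsf D,4\mathsf R,2\mathsf U,\mathsf T\}\max\{\mathsf S^2,1\},
\end{equation}
where
\begin{gather*}
\mathsf D=2M_1(\tfrac12)^{1/2}\max\{3\Delta,1\},\qquad
\mathsf R=\Big(8\pi M_1(0)+\frac{24\pi M_2(c)}{(1-c^2)^2}\Big)\gamma,\\
\mathsf S=\frac{12M\mu\gamma}{(1-c^2)^{7/2}},\qquad
\mathsf T=\frac{6M_1(\bar c)M_2(\bar c)}{1-\bar c^2}.
\end{gather*}
DLP assert their inequality for some unspecified $\bar c=\bar c(\widetilde\delta)\in(0,1)$, and $\mathsf U$ is $\mathsf T$ with $\bar c(\cdot)$ evaluated at another argument. Our choice of $\bar c$ does not depend on $\widetilde\delta$, so $\mathsf U=\mathsf T$. We take
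\begin{equation}\label{eq:cbar}
\begin{cases}
\bar c=b,&\text{if }V\le\max\{3\Delta,1\},\\
\text{any }\bar c\in[b,1)\text{ with }(1-\bar c^2)V\le6M_1(\tfrac12)^{3/2},&\text{otherwise.}
\end{cases}
\end{equation}
This choice involves only $c$ and the marginals. The second case is included because the bound $V\le3\Delta$, which Lemma D.12 of DLP would give, can fail: in Example \ref{ex:bern}, $\Delta=0$ although the variance depends on the parameter.

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{pr:det}]
By \eqref{eq:norm}, it suffices to bound the spectral norm on a fixed index set $J$ with $|J|\le2s$. Let $\Sigma$, $\widehat\Sigma$ and $E$ be the principal submatrices of $\GZ$, $\GZh$ and $\GXh-\GX$ on $J$. Each index $\alpha\in J$ belongs to a component series $i$. Write $m_\alpha=m_i$ and $\Lambda=\diag(m_\alpha)$. The off-diagonal entries of $\Sigma$ lie in $[-c,c]$.

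For every symmetric matrix $H$,
\begin{equation}\label{eq:rows}
\|H\|\le\max_\alpha\sum_\beta|H_{\alpha\beta}|,\qquad
\sum_\beta H_{\alpha\beta}^2\le\|H\|^2,\qquad
\|H^\circ\|\le2\|H\|.
\end{equation}
The first inequality follows from $2|v_\alpha v_\beta|\le v_\alpha^2+v_\beta^2$, the second from applying $H$ to a basis vector, and the third from $|H_{\alpha\alpha}|\le\|H\|$. Since $\Sigma$ has unit diagonal and eigenvalues in $[0,\gamma]$,
\begin{equation}\label{eq:Sigma}
\sum_\beta\Sigma_{\alpha\beta}^2=(\Sigma^2)_{\alpha\alpha}\le\gamma\Sigma_{\alpha\alpha}=\gamma,\qquad
\|\Sigma^\circ\|=\|\Sigma-I\|\le\gamma.
\end{equation}

\textit{Step 1: The link.} Let $\Psi=(\widehat\ell(\Sigma)-\ell(\Sigma))^\circ$. By Lemma \ref{le:link},
\[
\Psi=(\widehat\Lambda-\Lambda)\Sigma^\circ\widehat\Lambda+\Lambda\Sigma^\circ(\widehat\Lambda-\Lambda)+H,\qquad
|H_{\alpha\beta}|\le\frac{14M\mu e_\theta}{(1-c^2)^{7/2}}\,\Sigma_{\alpha\beta}^2,
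\]
with $H$ symmetric, $\|\Lambda\|,\|\widehat\Lambda\|\le M$ and $\|\widehat\Lambda-\Lambda\|\le\mu e_\theta$. Hence \eqref{eq:rows} and \eqref{eq:Sigma} give
\[
\|\Psi\|\le2M\mu\gamma e_\theta+14(1-c^2)^{-7/2}M\mu\gamma e_\theta\le S_0e_\theta.
\]

\textit{Step 2: The inverse link.} Let $W=E-\Psi$, so that $\|W\|\le z$. Off the diagonal, $\widehat\Sigma$ agrees with $\widehat g(\widehat\ell(\Sigma)+W)$. By Lemma \ref{le:inv},
\[
(\widehat\Sigma-\Sigma)^\circ=\widehat\Lambda^{-1}W^\circ\widehat\Lambda^{-1}+\widetilde H,\qquad
|\widetilde H_{\alpha\beta}|\le\frac{5\Mb(c)}{(1-c^2)^{3/2}}|\Sigma_{\alpha\beta}W_{\alpha\beta}|+BW_{\alpha\beta}^2,
\]
with $\widetilde H$ symmetric. The first term has norm at most $2M_1(0)z\le2\Mb(c)z$. By \eqref{eq:rows}, \eqref{eq:Sigma} and Cauchy--Schwarz, $\sum_\beta|\Sigma_{\alpha\beta}W_{\alpha\beta}|\le\sqrt\gamma\,z$ and $\sum_\beta W_{\alpha\beta}^2\le z^2$. The row-sum bound for $\widetilde H$ now gives
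\[
\|(\widehat\Sigma-\Sigma)^\circ\|\le Az+Bz^2.
\]

\textit{Step 3: The diagonal.} We have $\widehat\Sigma_{\alpha\alpha}=\widehat g_{ii}(\sigma_i^2+E_{\alpha\alpha})$, with a nonnegative argument. By Lemma \ref{le:diag},
\[
|\widehat\Sigma_{\alpha\alpha}-1|\le D_0|\widehat\sigma_i^2-\sigma_i^2-E_{\alpha\alpha}|\le D_0(Ve_\theta+e_X).
\]
Adding the diagonal and off-diagonal parts proves \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:main}]
Outside the four events on the right of \eqref{eq:main}, we have $e_\theta\le\varepsilon$ and $e_X,e_\theta\le\delta\wedge\sqrt\delta$. This also holds for $\widetilde\delta=\widetilde\varepsilon=\infty$. Then $z\le(1+S_0)(\delta\wedge\sqrt\delta)$, and \eqref{eq:det} gives $\|\GZh-\GZ\|_s\le Q_0\delta$. A union bound proves \eqref{eq:main} with $Q_0$.

It remains to check that $Q_0\le Q$. By \eqref{eq:order} and $\bar c\ge b$,
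\[
A\le\tfrac1{10}\mathsf R,\qquad B\le\tfrac23\mathsf T,\qquad 1+S_0\le\tfrac73\max\{\mathsf S,1\},\qquad D_0\le\mathsf D.
\]
In the first case of \eqref{eq:cbar}, $D_0V\le\mathsf D$. In the second, $\mathsf T\ge6M_1(\frac12)^2/(1-\bar c^2)\ge D_0V/2$. In both cases $D_0V\le Q/4$. Comparing the four terms of \eqref{eq:Q0} with \eqref{eq:Q}, we get
\[
Q_0\le\big(\tfrac7{480}+\tfrac{49}{108}+\tfrac14+\tfrac14\big)Q\le Q.\qedhere
\]
\end{proof}

\section{Technical lemmas and their proofs}\label{ap:lemmas}

Throughout this appendix, the parameters lie in the sets $\Theta_i(\varepsilon)$, and the quantities in \eqref{eq:const} and $V$ are finite.

We start with the bivariate density. Let $r\in\{c,b\}$, $|u|\le r$, $\tau=1-u^2$ and $w=|x|+|y|$. The covariance matrix of $\phi_u$ has eigenvalues $1\pm u$, so
\begin{equation}\label{eq:sandwich}
\rho_{1-r}(x)\rho_{1-r}(y)\le\sqrt\tau\,\phi_u(x,y)\le\rho_{1+r}(x)\rho_{1+r}(y).
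\end{equation}
With $\xi=(x-uy)/\tau$ and $\eta=(y-ux)/\tau$, differentiation gives
\[
\partial_u\phi_u=\Big(\xi\eta+\frac u\tau\Big)\phi_u,\qquad
\partial_x\partial_u\phi_u=\Big(\frac{\eta-2u\xi}\tau-\xi^2\eta\Big)\phi_u.
\]
Since $|\xi|,|\eta|\le w/\tau$, and by symmetry in $x$ and $y$,
\begin{equation}\label{eq:derivs}
|\partial_u\phi_u|\le\tau^{-2}(1+w^2)\phi_u,\qquad
|\partial_x\partial_u\phi_u|,\ |\partial_y\partial_u\phi_u|\le\tau^{-3}(3w+w^3)\phi_u.
\end{equation}
By these bounds, the series in \eqref{eq:link} and its termwise derivative converge uniformly on $[-r,r]$. So $\ell_{ij}$ is twice continuously differentiable there, $\ell_{ij}'(0)=m_im_j$, and
\begin{equation}\label{eq:ell12}
\begin{aligned}
\ell_{ij}'(u)&\ge\tau^{-1/2}\,m_i^{(0)}(1-r)\,m_j^{(0)}(1-r),\\
|\ell_{ij}''(u)|&\le5\tau^{-5/2}\max_{k\le2}m_i^{(k)}(1+r)\,\max_{k\le2}m_j^{(k)}(1+r).
\end{aligned}
\end{equation}
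The factor $5$ is the sum of the coefficients of $1+w^2$ as a polynomial in $|x|$ and $|y|$.

\subsection{Link function}

\begin{lemma}\label{le:link}
If $e_\theta\le\varepsilon$, then $m_i,\widehat m_i\le M$ and $|\widehat m_i-m_i|\le\mu e_\theta$. Moreover, for $|u|\le c$,
\[
\big|\widehat\ell_{ij}(u)-\ell_{ij}(u)-(\widehat m_i\widehat m_j-m_im_j)u\big|\le14(1-c^2)^{-7/2}M\mu e_\theta u^2.
\]
\end{lemma}

\begin{proof}
The bounds on $m_i$ and $\widehat m_i$ hold because $m_i^{(0)}(1)\le m_i^{(0)}(1+c)$. Next, move the parameters along $\theta_i+t(\widehat\theta_i-\theta_i)$, $0\le t\le1$. A finite threshold $Q_{i,n}$ moves with speed at most $e_\theta\|\nabla Q_{i,n}\|_1$. Each summand $h(t)$ of $m_i=\sum_n\phi(Q_{i,n})$ or of $\ell_{ij}''(u)=\sum_{n,n'}\partial_u\phi_u(Q_{i,n},Q_{j,n'})$ is continuous in $t$. It is differentiable where its thresholds are finite, and zero elsewhere. Hence $|h(1)-h(0)|$ is at most the integral of $|h'|$ over the set where the thresholds are finite.

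We sum these integrals. For $m_i$, the relation $|\phi'(x)|=|x|\phi(x)$ gives $|\widehat m_i-m_i|\le e_\theta\supe\mu_i^{(1)}(1)\le\mu e_\theta$. For $\ell_{ij}''$, use \eqref{eq:sandwich} and \eqref{eq:derivs} with $r=c$. The coefficients of $3w+w^3$ add up to $14$, and two thresholds move. Each monomial contributes a product $\mu_i^{(k)}(1+c)\,m_j^{(k')}(1+c)$ with $k,k'\le3$, or the same with $i$ and $j$ exchanged. Therefore
\[
|\widehat\ell_{ij}''(u)-\ell_{ij}''(u)|\le28(1-c^2)^{-7/2}M\mu e_\theta,\qquad|u|\le c.
\]
Taylor's formula for $\widehat\ell_{ij}-\ell_{ij}$ at zero completes the proof.
\end{proof}

\subsection{Inverse link function}

\begin{lemma}\label{le:inv}
For any parameters in $\Theta_i(\varepsilon)$ and $\Theta_j(\varepsilon)$, any $|u|\le c$ and any $f\in\mathbb R$,
\[
\Big|g_{ij}(\ell_{ij}(u)+f)-u-\frac f{m_im_j}\Big|\le\frac{5\Mb(c)}{(1-c^2)^{3/2}}|uf|+Bf^2.
\]
\end{lemma}

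\begin{proof}
Drop the indices and put $v=g(\ell(u)+f)$. On $[-r,r]$, \eqref{eq:ell12} gives
\begin{equation}\label{eq:ratios}
\frac1{\ell'}\le M_1(r),\qquad
\frac{|\ell''|}{(\ell')^2}\le\frac{5\Mb(r)}{(1-r^2)^{3/2}},\qquad
\frac{|\ell''|}{(\ell')^3}\le\frac{5M_1(r)\Mb(r)}{1-r^2}.
\end{equation}

Suppose first that $|v|\le b$. Then $\ell(v)=\ell(u)+f$. Since $g''(\ell(\cdot))=-\ell''/(\ell')^3$, Taylor's formula for $g$ and the third bound with $r=b$ give $|v-u-f/\ell'(u)|\le Bf^2$. The second bound with $r=c$ gives $|1/\ell'(u)-1/\ell'(0)|\le5(1-c^2)^{-3/2}\Mb(c)|u|$. Together these prove the claim.

Now suppose that $|v|>b$. Let $\lambda$ be the length of the part of the segment from $u$ to $v$ that lies in $[-b,b]$. Then $\lambda\ge b-c=1-b$, and the rest of the segment has length at most $1-b$, so $|v-u|\le2\lambda$. Also $|f|\ge|\ell(v)-\ell(u)|\ge\lambda/M_1(b)$, whether or not $\ell(u)+f$ lies in the range of $\ell$. Thus $v-u$ and $f/\ell'(0)$ have the same sign and are both at most $2M_1(b)|f|$ in absolute value. Since $M_1(b)|f|\ge1-b$,
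\[
\Big|v-u-\frac f{\ell'(0)}\Big|\le2M_1(b)|f|\le\frac{2M_1(b)^2}{1-b}f^2\le Bf^2,
\]
where the last step uses \eqref{eq:order}.
\end{proof}

\begin{remark}
DLP choose $\bar c$ for small $\widetilde\delta$, in which case it may be close to $c$. The same is possible here. Replace $b$ by any number in $(c,1)$. The second case above forces $|f|\ge(b-c)/M_1(b)$. It therefore does not arise in the proof of \eqref{eq:main} once $\widetilde\delta+S_0\widetilde\varepsilon<(b-c)/M_1(b)$. For such $\widetilde\delta$ and $\widetilde\varepsilon$, \eqref{eq:main} holds with $\bar c$ equal to this $b$, provided that $V\le\max\{3\Delta,1\}$.
\end{remark}

\subsection{Diagonal elements}

\begin{lemma}\label{le:diag}
For any parameter in $\Theta_i(\varepsilon)$ and any $x\ge0$, $|g_{ii}(x)-1|\le D_0|\sigma_i^2-x|$.
\end{lemma}

\begin{proof}
Let $v=g_{ii}(x)\in[0,1]$. We may assume $v<1$, so that $\ell_{ii}(v)=x$. Keep only the terms $n=n'$ in \eqref{eq:link}, and use $\phi_u(q,q)\ge e^{-q^2}/(2\pi\sqrt{1-u^2})$ for $u\ge0$. This gives
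\[
\sigma_i^2-x=\ell_{ii}(1)-\ell_{ii}(v)\ge\frac{m_i^{(0)}(\frac12)}{\sqrt{2\pi}}\arccos v\ge\frac{m_i^{(0)}(\frac12)}2(1-v)\ge\frac{1-v}{D_0},
\]
because $\arccos v\ge\frac\pi2(1-v)$ on $[0,1]$ and $\sqrt{\pi/8}>\frac12$.
\end{proof}

\section{Finiteness of the constants}\label{ap:finite}

This appendix shows that the bounds have content under the assumptions.

\begin{lemma}\label{le:finite}
Suppose that Assumptions \ref{as:2}--\ref{as:4} hold.
\begin{enumerate}
\item[(i)] For any $\varepsilon$, if $\Delta$ and $\mu$ are finite, then so is $V$.
\item[(ii)] For small $\varepsilon$, the quantities $\Delta$, $V$, $M$, $M_1(r)$ and $\Mb(r)$, $0\le r<1$, are finite.
\item[(iii)] For small $\varepsilon$, $\mu$ is finite if, for each $i$, the smallest point of the support of $F_i$ is the same for all parameters near $\theta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu=\supe\mu_i^{(0)}(1)\le\mu$. As $\nabla Q_{i,n}=\nabla C_{i,n}/\phi(Q_{i,n})$, the quantity $\mu_i^{(0)}(1)$ is the sum of $\|\nabla C_{i,n}\|_1$ over the finite thresholds. The formulas $\E X_{i,t}=\sum_n(1-C_{i,n})$ and $\E X_{i,t}^2=\sum_n(2n+1)(1-C_{i,n})$ show that these two moments are Lipschitz on $\Theta_i(\varepsilon)$, with constants $\nu$ and $2\Delta+\nu$. Hence
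\[
V\le2\Delta+\nu\big(1+2\max_i\E X_{i,t}+\nu\varepsilon\big),
\]
which proves (i).

For (ii), Markov's inequality gives $n\le(\E X_{i,t}^2)^{1/2}(1-C_{i,n})^{-1/2}$. So $\Delta$, $\nu$ and $V$ are finite by Assumptions \ref{as:2} and \ref{as:3}. For $t<2$, the inequality $1-\Phi(q)\ge\phi(|q|+1)$ implies that $|q|^k\rho_t(q)$ is at most a constant times $(1-\Phi(q))^{1/2}$. Thus $m_i^{(k)}(t)$ is at most a constant times
\[
\sum_{n\ge0}(1-C_{i,n})^{1/2}\le1+(\E X_{i,t}^p)^{1/2}\sum_{n\ge1}n^{-p/2},
\]
which is bounded near $\theta_i$. Since $F_i$ is nondegenerate, one of its thresholds is finite and stays bounded near $\theta_i$. This bounds $m_i^{(0)}(1-r)$ from below.

For (iii), the finite thresholds are bounded from below near $\theta_i$, because the smallest one is. On a half-line $q\ge q_0$, the ratio $|q|^k\rho_{1+c}(q)/\phi(q)$ is at most a constant times $e^{q^2/4}$, and hence a constant times $(1-\Phi(q))^{-1/2}$. Assumption \ref{as:3} now gives $\mu<\infty$.
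\end{proof}

\begin{remark}
The condition in (iii) holds for the Bernoulli, binomial, Poisson and negative binomial families. Some control of the lower tail is needed for $\mu$ to be finite. For instance, $C_{i,0}=|\vartheta|^{1+c/2}$, $C_{i,1}=\frac12$ and $C_{i,2}=1$ satisfy Assumptions \ref{as:2}--\ref{as:4} at $\vartheta=0$. Yet $\mu_i^{(0)}(1+c)$ grows like $|\vartheta|^{-c/(2+2c)}$, up to a logarithmic factor, as $\vartheta\to0$. The same $\mu$ enters \eqref{eq:Q}, so the bound of DLP is also void in that case.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem[Cheng and Chen(2026)]{cc}
Z.~Cheng and S.~Chen.
Fixed-threshold one-bit Toeplitz covariance estimation under sparse-ruler sampling.
arXiv:2606.11110, 2026.

\bibitem[Dirksen et~al.(2022)]{dmr}
S.~Dirksen, J.~Maly and H.~Rauhut.
Covariance estimation under one-bit quantization.
\emph{Annals of Statistics}, 50:3538--3562, 2022.

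\bibitem[D\"uker et~al.(2024)]{dlp}
M.-C.~D\"uker, R.~Lund and V.~Pipiras.
High-dimensional latent Gaussian count time series: Concentration results for autocovariances and applications.
\emph{Electronic Journal of Statistics}, 18(2):5484--5562, 2024. arXiv:2301.00491.

\bibitem[Han and Liu(2017)]{hl}
F.~Han and H.~Liu.
Statistical analysis of latent generalized correlation matrix estimation in transelliptical distribution.
\emph{Bernoulli}, 23:23--57, 2017.

\bibitem[Horn and Johnson(1991)]{hj}
R.~A.~Horn and C.~R.~Johnson.
\emph{Topics in Matrix Analysis}. Cambridge University Press, 1991.

\bibitem[Jia et~al.(2023)]{jia}
Y.~Jia, S.~Kechagias, J.~Livsey, R.~Lund and V.~Pipiras.
Latent Gaussian count time series.
\emph{Journal of the American Statistical Association}, 118:596--606, 2023.

\bibitem[Kim et~al.(2025)]{kim}
Y.~Kim, M.-C.~D\"uker, Z.~F.~Fisher and V.~Pipiras.
Latent Gaussian dynamic factor modeling and forecasting for multivariate count time series.
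\emph{Journal of Time Series Analysis}, 2025. doi:10.1111/jtsa.70016.

\bibitem[Mitra and Zhang(2014)]{mz}
R.~Mitra and C.-H.~Zhang.
Multivariate analysis of nonparametric estimates of large correlation matrices.
arXiv:1403.6195, 2014.

\bibitem[Plackett(1954)]{plackett}
R.~L.~Plackett.
A reduction formula for normal multivariate integrals.
\emph{Biometrika}, 41:351--360, 1954.

\bibitem[Schur(1911)]{schur}
I.~Schur.
Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit unendlich vielen Ver\"anderlichen.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 140:1--28, 1911.

\bibitem[Wegkamp and Zhao(2016)]{wz}
M.~Wegkamp and Y.~Zhao.
Adaptive estimation of the copula correlation matrix for semiparametric elliptical copulas.
\emph{Bernoulli}, 22(2):1184--1226, 2016.

\end{thebibliography}

\end{document}
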